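\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{tfae}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newcommand{\defn}{\textbf}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
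\newcommand{\Left}{\mathrm{L}}
\newcommand{\Hy}{\mathrm{H}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\XMod}{\mathsf{XMod}}
\newcommand{\cP}{\textup{(P)}}
\newcommand{\cZ}{\textup{(Z)}}
\newcommand{\cZm}[1]{\textup{(Z$_{#1}$)}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[A criterion for non-additive derived functors]{A necessary and sufficient condition\\ for non-additive derived functors\\ via chain resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\colon\C\to\E$ be a zero-preserving functor from a pointed regular category with enough projectives to a normal category, which sends projective chain resolutions to proper complexes. We prove that the homology of these complexes defines derived functors of $F$ if and only if $F$ sends the projective resolutions of the zero object to exact complexes. The equivalence holds degree by degree.

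This extends a theorem of Culot, Renaud and Van der Linden, who assume that projectives are closed under protosplit subobjects (Condition \cP) and that $F$ is protoadditive and preserves binary coproducts and proper morphisms. Under \cP, our criterion says just that $F$ is protoadditive on projectives. For a homological codomain, it also yields the long exact sequence and the comparison with simplicial derived functors. For a functor from a semi-abelian variety to a semi-abelian category, it holds precisely when all Barr--Beck derived functors are protoadditive. We show that \cP\ cannot simply be deleted from the earlier theorem, and that it fails for associative algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Derived functors via chain resolutions}
Given a functor $F\colon\C\to\E$ and a projective chain resolution $C(X)$ of each object $X$ of $\C$, one would like to put
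\begin{equation}\label{eq:L}
\Left_n(F)(X)=\Hy_n(F(C(X))).
\end{equation}
For an additive functor between abelian categories, chain homotopies show that the choice of resolution is immaterial~\cite{CE}. They are not available for groups, rings or Lie algebras, where simplicial resolutions are normally used instead~\cite{BarrBeck,EV}.

Culot, Renaud and Van der Linden found that \eqref{eq:L} can nevertheless work in such categories. They introduced \defn{Condition (P)}: the kernel of a split epimorphism with projective domain is projective. By means of an approximate notion of chain homotopy, they proved the following.

\begin{theorem}[{\cite[Section 2.1]{CRV}}]\label{thm:CRV}
Suppose that $\C$ is pointed and regular, has binary coproducts and enough projectives, and satisfies \cP, and that $\E$ is homological with binary coproducts. If $F\colon\C\to\E$ is protoadditive and preserves binary coproducts and proper morphisms, then \eqref{eq:L} defines a functor for every $n$.
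\end{theorem}

With further assumptions they obtain a long exact sequence and a comparison with simplicial derived functors. Since then, Culot~\cite{Culot} has shown that internal crossed modules in a semi-abelian variety $\V$ satisfy \cP\ exactly when $\V$ does, and Culot and Everaert~\cite{CulotEveraert} have compared $\Left_1(F)$ with the first \v Cech derived functor. We know of no earlier weakening of the hypotheses of this theory.

\subsection{Towards a necessary and sufficient condition}
The natural hope is that protoadditivity of $F$ is enough by itself. Part of this is true: coproducts play no role, and for a semi-abelian codomain the preservation of proper morphisms is not needed. But the statement becomes false when \cP\ is deleted, even if all the other hypotheses are kept (Theorem~\ref{thm:counter}). The question is then what should replace it.

There is one evident obstruction. The zero object has many projective resolutions, and if \eqref{eq:L} is to make sense, $F$ must send each of them to a complex without homology. We prove that there is no other obstruction.

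The proof has two steps. First we compare two liftings of a morphism through a path object, in the manner of Quillen~\cite{Quillen} and Brown~\cite{Brown}. This reduces the problem to the exactness of the kernel of $F(p)$ for certain morphisms of resolutions $p$. Without \cP, the kernel of $p$ need not consist of projectives. The second step shows that it still consists of $F$-acyclic objects. In the abelian theory~\cite{Tohoku}, the required closure properties of acyclic objects come from the long exact sequence. Here they have to be proved before the derived functors are known to exist, which we do by a simultaneous induction.

\section{Statement of the main results}

\subsection{Four main results}
The terminology is explained in Subsection~\ref{sec:context}. In the first three statements, $\C$ is a pointed regular category with enough projectives and $F\colon\C\to\E$ preserves the zero object. The first combines Theorem~\ref{thm:main} and Corollary~\ref{cor:nonproper}.

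\begin{thm}
Let $\E$ be normal, let $F$ be proper on projectives, and let $m\geq0$. The functors $\Left_0(F),\dots,\Left_m(F)$ are well defined if and only if, for every projective resolution $C$ of $0$, the complex $F(C)$ is exact in all degrees $\leq m+1$.

If $\E$ is homological and has cokernels, this exactness condition is sufficient without any properness assumption. If $\E$ is semi-abelian, it implies that $F$ is proper on projectives.
\end{thm}

We say that $F$ satisfies \cZm{m} when this exactness condition holds, and that it satisfies \defn{Condition (Z)} when \cZm{m} holds for all $m$. The second result (Theorem~\ref{thm:P} and Corollary~\ref{cor:P}) contains Theorem~\ref{thm:CRV}.

\begin{thm}
Let $\C$ satisfy \cP\ and let $\E$ be normal. Then \cZ\ holds if and only if $F$ is protoadditive on projectives. In that case all $\Left_n(F)$ are well defined, as soon as the cokernels defining them exist.
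\end{thm}

The basic properties of derived functors need no additional hypothesis on $\C$ or on $F$ (Theorems~\ref{thm:les}, \ref{thm:comparison} and~\ref{thm:variety}).

\begin{thm}
Let $\E$ be semi-abelian. If $F$ satisfies \cZ, then the $\Left_n(F)$ are protoadditive, turn short exact sequences into long exact sequences, and agree with the simplicial derived functors of $F$. Conversely, if $\C$ is a semi-abelian variety and all Barr--Beck derived functors of $F$ are protoadditive, then $F$ satisfies \cZ.
\end{thm}

Finally, \cZ\ is a real restriction (Corollary~\ref{cor:low} and Theorem~\ref{thm:counter}).

\begin{thm}
If $F$ is a protoadditive, sequentially right exact functor between semi-abelian varieties, then $\Left_0(F)$ and $\Left_1(F)$ are well defined. There is such a functor, the reflector onto a subvariety, for which $\Left_n(F)$ is not well defined for any $n\geq2$.
\end{thm}

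\subsection{The context}\label{sec:context}
In a pointed regular category, a \defn{short exact sequence} $0\to K\to X\to Y\to0$ is a regular epimorphism together with its kernel. A composable pair $a$, $b$ is \defn{exact} when $\Ima(a)=\Ker(b)$. A morphism is \defn{proper} when its image is a kernel, and a complex is proper when its differentials are. \emph{Projective} means projective with respect to regular epimorphisms, and a \defn{cover} is a regular epimorphism with projective domain.

A pointed regular category is \defn{normal}~\cite{ZJ} when each regular epimorphism is the cokernel of its kernel. In such a category a morphism with zero kernel is monic. For a complex $M$, we write $\Z_n(M)$ for the kernel of $d_n$, and $\Hy_n(M)$ for the cokernel of $M_{n+1}\to\Z_n(M)$. When $M$ is proper, this cokernel exists, and it vanishes exactly when $M$ is exact in degree $n$. Diagram chases are done with generalised elements, up to precomposition with regular epimorphisms, as is legitimate in any regular category.

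A \defn{homological} category is pointed, regular and protomodular~\cite{BB}; it is then normal. It is \defn{semi-abelian} when it is moreover Barr exact with binary coproducts~\cite{JMT}. We use three known facts.
\begin{enumerate}
\item[(H1)] In a homological category, a short exact sequence of proper complexes induces a natural long exact homology sequence \cite[Theorem 4.5.7]{BB}.
\item[(H2)] In a Barr exact homological category, the image of a kernel along a regular epimorphism is a kernel (\cite{JMT}, \cite[Proposition 5]{HL}).
\item[(H3)] The exact completion $\E_{\mathrm{ex/reg}}$ of a regular protomodular category $\E$ is protomodular \cite[Proposition 5.2]{GL}.
\end{enumerate}

A functor is \defn{protoadditive} when it preserves kernels of split epimorphisms~\cite{EG}, and \defn{protoadditive on projectives} when it preserves kernels of split epimorphisms between projective objects. It is \defn{proper on projectives} when it sends proper morphisms between projective objects to proper morphisms. The latter morphisms are precisely those which occur as differentials in projective resolutions. A functor $\Phi$ is \defn{sequentially right exact} when $\Phi(K)\to\Phi(X)\to\Phi(Y)\to0$ is exact for every short exact sequence $0\to K\to X\to Y\to0$. Such a functor preserves regular epimorphisms and proper morphisms.

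\emph{From now on, $\C$ is a pointed regular category with enough projectives, $\E$ is a normal category, and $F\colon\C\to\E$ preserves the zero object.}

\subsection{The abelian setting}
If $\C$ and $\E$ are abelian, then \cP\ holds and every morphism is proper. The first two theorems then say that the classical construction applies precisely to the functors whose restriction to the projectives is additive.

\section{Resolutions and fibrations}

\subsection{Resolutions}
A \defn{resolution} $C$ of an object $X$ is a sequence of short exact sequences
\[
0\longrightarrow\Omega_{n+1}C\longrightarrow C_n\xrightarrow{\ \bar d_n\ }\Omega_nC\longrightarrow0\qquad(n\geq0)
\]
with $\Omega_0C=X$. We regard it as a complex in degrees $\geq0$, whose differential $d_n$ for $n\geq1$ is the composite $C_n\to\Omega_nC\to C_{n-1}$. It is \defn{projective} when all $C_n$ are. The augmentation $\bar d_0$ is not part of the complexes $C$ and $F(C)$.

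A morphism of resolutions $f\colon C\to E$ induces morphisms $\Omega_nf$. It lies \defn{over} $\Omega_0f$, and is called a \defn{lifting} of that morphism. The usual recursions show that every object has a projective resolution, and that every morphism has a lifting $C\to E$ when $C$ is projective.

\begin{definition}
Suppose that $\Hy_n(F(C))$ exists for every projective resolution $C$. We say that $\Left_n(F)$ is \defn{well defined} when any two liftings $f$, $g\colon C\to E$ of the same morphism, between projective resolutions, satisfy $\Hy_n(F(f))=\Hy_n(F(g))$. We call $F$ \defn{derivable} when this holds for all $n\geq0$.
\end{definition}

Liftings of identities then induce canonical isomorphisms, and \eqref{eq:L} defines a functor. We record how right exact functors act on resolutions.

\begin{lemma}\label{lem:formula}
Let $\Phi\colon\C\to\E$ be sequentially right exact and let $B$ be any resolution of $X$. Then $\Phi(B)$ is proper, $\Hy_0(\Phi(B))\cong\Phi(X)$, and
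\[
\Hy_{n+1}(\Phi(B))\cong\Ker\bigl(\Phi(\Omega_{n+1}B)\to\Phi(B_n)\bigr)\qquad(n\geq0).
\]
\end{lemma}
\begin{proof}
Each $\Phi(\bar d_n)$ is a regular epimorphism with kernel $\Ima(\Phi(d_{n+1}))$. This gives the first two claims. Pulling back $\Phi(\bar d_{n+1})$ to the displayed kernel gives a regular epimorphism with domain $\Z_{n+1}(\Phi(B))$ and kernel $\Ima(\Phi(d_{n+2}))$.
\end{proof}

\subsection{Fibrations}
The next construction is that of the Half Horseshoe Lemma in \cite[Section 6]{CRV}. We do not ask that the kernel be projective, so \cP\ is not needed.

\begin{definition}
A morphism of resolutions $p\colon A\to E$ over a regular epimorphism is a \defn{fibration} when, for each $n\geq0$, the comparison
\[
w_n=(\bar d_n,p_n)\colon A_n\longrightarrow W_n=\Omega_nA\times_{\Omega_nE}E_n
\]
is a regular epimorphism.
\end{definition}

\begin{lemma}\label{lem:fib}
Let $f\colon X\to Y$ be a regular epimorphism and $E$ a resolution of~$Y$.
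\begin{enumerate}
\item There is a fibration $p\colon A\to E$ over $f$ with $A$ projective.
\item For any fibration $p$ over $f$, all $p_n$ are regular epimorphisms and $\Ker(p)$ is a resolution of $\Ker(f)$.
\item Let $p\colon A\to E$ be a fibration over $f$, let $C$ be a projective resolution of $V$, and let $x\colon V\to X$. Any $g\colon C\to E$ over $fx$ factors as $ph$ with $h$ over $x$.
\item A composite of fibrations is a fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start with $\Omega_0p=f$. Given $\Omega_np$, choose a cover $w_n\colon A_n\to W_n$. The projection $W_n\to\Omega_nA$ is a pullback of $E_n\to\Omega_nE$, so the composite $\bar d_n\colon A_n\to\Omega_nA$ is a regular epimorphism. Take its kernel and continue.

(2) The pullback of $w_n$ along the inclusion of $0\times\Omega_{n+1}E$ in $W_n$ is $\Omega_{n+1}p$. So all $\Omega_np$ are regular epimorphisms, hence so are $W_n\to E_n$ and $p_n$. The pullback of $w_n$ along the inclusion of $\Ker(\Omega_np)\times0$ is a regular epimorphism $\Ker(p_n)\to\Ker(\Omega_np)$. Its kernel is $\Ker(\Omega_{n+1}p)$.

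(3) Start with $\Omega_0h=x$. Given $\Omega_nh$, obtain $h_n$ by lifting $((\Omega_nh)\bar d_n,g_n)\colon C_n\to W_n$ along $w_n$.

(4) For fibrations $A\to R\to E$, the comparison of the composite is the comparison of $A\to R$ followed by a pullback of the comparison of $R\to E$.
\end{proof}

\subsection{Path objects}
The following lemma takes the place of a chain homotopy.

\begin{lemma}\label{lem:path}
Let $f$, $g\colon C\to E$ be liftings of $x\colon X\to Y$ between projective resolutions. There are a projective resolution $A$ of $Y$ and morphisms
\[
p,q\colon A\to E,\qquad s\colon E\to A,\qquad h\colon C\to A
\]
such that $p$ is a fibration over $1_Y$, $ps=qs=1_E$, $ph=f$ and $qh=g$.
\end{lemma}
\begin{proof}
Put $R_0=E_0\times_YE_0$ and $R_n=E_n\times E_n$ for $n\geq1$. This is a resolution of $Y$ with $\Omega_nR=\Omega_nE\times\Omega_nE$ for $n\geq1$. The first projection $\pi_1\colon R\to E$ is a fibration: its comparison is the split epimorphism $R_0\to E_0$ in degree $0$, and $1\times\bar d_n\colon E_n\times E_n\to E_n\times\Omega_nE$ in degree $n\geq1$.

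Choose a fibration $r\colon A\to R$ over $1_Y$ with $A$ projective, and put $p=\pi_1r$ and $q=\pi_2r$. By Lemma~\ref{lem:fib}, $p$ is a fibration, and both the diagonal $E\to R$ and $(f,g)\colon C\to R$ lift along $r$. These lifts are $s$ and $h$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Fix $n\geq0$ and suppose that $\Hy_n(F(C))$ exists for all projective resolutions $C$. If the complex $\Ker(F(p))$ is exact in degree $n$ for every fibration $p$ over an identity between projective resolutions, then $\Left_n(F)$ is well defined.
\end{proposition}
\begin{proof}
Use the notation of Lemma~\ref{lem:path}. Write $p_*$, $q_*$, and so on, for the morphisms induced on $\Z_nF$, and let $c\colon\Z_n(F(E))\to\Hy_n(F(E))$ be the quotient. The kernel of $p_*$ is $\Z_n(\Ker(F(p)))$. By assumption it is contained in the image of $F(A_{n+1})$, so $cq_*$ vanishes on it. As $\E$ is normal, the split epimorphism $p_*$ is the cokernel of its kernel. Hence $cq_*=c'p_*$ for some $c'$. Composing with $s_*$ gives $c=c'$. Composing with $h_*$ then gives $cg_*=cf_*$, so that $\Hy_n(F(g))=\Hy_n(F(f))$.
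\end{proof}

This already settles the case where \cP\ holds.

\begin{theorem}\label{thm:P}
Let $\C$ satisfy \cP. Then $F$ satisfies \cZ\ if and only if it is protoadditive on projectives. If so, and if $\E$ has cokernels or $F$ is proper on projectives, then $F$ is derivable.
\end{theorem}
\begin{proof}
Assume \cZ, and let $P\to Q$ be a split epimorphism between projectives with kernel $K$. By \cP, the complex $\cdots\to0\to K\to P\to Q$ is a projective resolution of $0$. Exactness of its image under $F$ says that $F(K)$ is the kernel of $F(P)\to F(Q)$.

Conversely, let $F$ be protoadditive on projectives and let $C$ be a projective resolution of $0$. If $\Omega_nC$ is projective, then $\bar d_n$ splits and $\Omega_{n+1}C$ is projective by \cP. By induction, $F$ preserves all the short exact sequences which make up $C$, so $F(C)$ is exact.

Finally, let $p$ be a fibration over an identity between projective resolutions. Each $p_n$ splits. By \cP\ and Lemma~\ref{lem:fib}, $\Ker(p)$ is a projective resolution of $0$, and $\Ker(F(p))=F(\Ker(p))$ is exact. Proposition~\ref{prop:reduction} applies.
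\end{proof}

\section{Derived functors}

We now drop Condition \cP.

\subsection{Degree zero}

\begin{lemma}\label{lem:zero}
Suppose that $F$ satisfies \cZm{0}.
\begin{enumerate}
\item If $u\colon P'\to P$ is a regular epimorphism between projectives and $Q\to\Ker(u)$ is a cover, then $F(Q)\to F(P')\to F(P)$ is exact.
\item If $p\colon A\to E$ is a fibration over an identity between projective resolutions, then $\Ker(F(p))$ is exact in degree $0$.
\item If $\E$ is Barr exact and homological, then $F$ is proper on projectives.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complex $Q\to P'\to P$ is the beginning of a projective resolution of $0$.

(2) Choose a cover $Q\to\Ker(p_1)$. Since $\Ker(p)$ resolves $0$, the composite $Q\to\Ker(p_0)$ is a cover too. By (1), $F(Q)\to\Ker(F(p_0))$ is a regular epimorphism, and it factors through $\Ker(F(p_1))$.

(3) Let $d\colon P'\to P$ be a morphism between projectives whose image is the kernel $K$ of some $P\to X$. Choose a cover $(r_1,r_2)\colon R\to P\times_XP$ and a cover $Q\to\Ker(r_1)$. Both $r_1$ and $r_2$ are split epimorphisms, and $r_2$ restricts to a regular epimorphism $\Ker(r_1)\to K$. Thus $Q$ and $P'$ both cover $K$, and the two morphisms $Q\to P$ and $d$ factor through each other. By (1),
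\[
\Ima(F(d))=F(r_2)\bigl(\Ker(F(r_1))\bigr).
\]
This is a kernel by (H2).
\end{proof}

\emph{Until the end of Subsection~\ref{sec:acyclic}, $F$ is proper on projectives and satisfies \cZm{0}.} By Lemma~\ref{lem:zero} and Proposition~\ref{prop:reduction}, the functor
\[
F_0=\Left_0(F)
\]
is well defined. Using resolutions concentrated in degree $0$, we identify $F_0$ with $F$ on projective objects.

\begin{lemma}\label{lem:rightexact}
The functor $F_0$ is sequentially right exact.
\end{lemma}
\begin{proof}
Covers $u\colon P\to X$ and $Q\to\Ker(u)$ form the beginning of a projective resolution of $X$. So by definition of $F_0$ and by properness, the sequence
\begin{equation}\label{eq:presentation}
F(Q)\longrightarrow F(P)\xrightarrow{F_0(u)}F_0(X)\longrightarrow0
\end{equation}
is exact.

Let $f\colon X\to Y$ be a regular epimorphism with kernel $k\colon K\to X$, and choose a cover $u\colon P\to X$. Then $fu$ is a cover, so $F_0(fu)$ and hence $F_0(f)$ are regular epimorphisms. The restriction $\Ker(fu)\to K$ is a pullback of $u$. Composing it with a cover $Q\to\Ker(fu)$ gives a cover $v\colon Q\to K$. Applying \eqref{eq:presentation} to $u$, $fu$ and $v$, we find
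\[
\Ker(F_0(f))=F_0(u)\bigl(\Ker(F_0(fu))\bigr)=\Ima(F_0(kv))=\Ima(F_0(k)).\qedhere
\]
\end{proof}

\subsection{Pure epimorphisms}
Call a regular epimorphism $f$ of $\C$ \defn{pure} when $F_0$ sends its kernel to a monomorphism. Equivalently, $F_0$ preserves the short exact sequence determined by $f$.

\begin{lemma}\label{lem:pure}
Let $f\colon X\to Y$ and $g\colon Y\to V$ be regular epimorphisms. The restriction $f'\colon\Ker(gf)\to\Ker(g)$ is a regular epimorphism with kernel $\Ker(f)$, and:
\begin{enumerate}
\item[(a)] if $gf$ is pure, then so is $g$;
\item[(b)] if $gf$ and $f'$ are pure, then so is $f$;
\item[(c)] if $f$ is pure, then so is $f'$;
\item[(d)] if $f$ and $g$ are pure, then so is $gf$.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphism $f'$ is a pullback of $f$. Lemma~\ref{lem:rightexact} gives a commutative diagram with exact rows
\[
\xymatrix{
F_0(\Ker(f))\ar@{=}[d]\ar[r]^-{a}&F_0(\Ker(gf))\ar[d]^-{i}\ar[r]^-{b}&F_0(\Ker(g))\ar[d]^-{j}\ar[r]&0\\
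F_0(\Ker(f))\ar[r]_-{ia}&F_0(X)\ar[r]_-{F_0(f)}&F_0(Y)\ar[r]&0.}
\]
Purity of $f'$, $f$, $gf$ and $g$ means that $a$, $ia$, $i$ and $j$, respectively, are monic. So (b) and (c) are clear. For the other two it suffices, by normality, to show that a kernel vanishes.

(a) Let $j(y)=0$ and write $y=b(x)$. Then $i(x)$ is killed by $F_0(f)$, so $i(x)=ia(z)$ for some $z$. As $i$ is monic, $x=a(z)$, and $y=0$.

(d) Let $i(x)=0$. As $j$ is monic, $b(x)=0$, so $x=a(z)$ for some $z$. As $ia$ is monic, $z=0$, and $x=0$.
\end{proof}

\subsection{Acyclic objects}\label{sec:acyclic}

\begin{definition}
For $n\geq0$, let $\A_n$ be the class of objects $X$ such that $F(C)$ is exact in degrees $1,\dots,n$ for \emph{every} projective resolution $C$ of $X$. An object is \defn{acyclic} when it lies in all $\A_n$.
\end{definition}

The classes $\A_n$ decrease, and $\A_0$ contains all objects. A projective resolution of $X$ is a cover of $X$ together with a projective resolution of its kernel. So Lemma~\ref{lem:formula}, applied to $F_0$, gives
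\begin{equation}\label{eq:recursion}
X\in\A_{n+1}\iff\text{every cover of $X$ is pure and has its kernel in $\A_n$.}
\end{equation}
By Lemma~\ref{lem:pure}(a), it follows that
\begin{equation}\label{eq:A1}
\text{every regular epimorphism with codomain in $\A_1$ is pure.}
\end{equation}
Condition \cZm{m} implies that $0\in\A_{m+1}$. Since $P\to0$ is a cover with kernel $P$, it therefore implies that every projective $P$ lies in $\A_m$.

The next proposition is the substitute for \cP. Under \cZ, it shows that the acyclic objects have the closure properties of a resolving class~\cite{AB}.

\begin{proposition}\label{prop:closure}
Suppose that $F$ satisfies \cZm{m}. For each $n\leq m$ and each short exact sequence $0\to K\to X\xrightarrow{f}Y\to0$:
\begin{enumerate}
\item[$(1_n)$] if $K\in\A_n$ and $Y\in\A_n$, then $X\in\A_n$;
\item[$(2_n)$] if $X\in\A_n$ and $Y\in\A_{n+1}$, then $K\in\A_n$.
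\end{enumerate}
\end{proposition}
\begin{proof}
Both statements are trivial for $n=0$. Assume them for some $n<m$. For a cover $u\colon P\to X$, put $N=\Ker(u)$ and $M=\Ker(fu)$, so that there is a short exact sequence
\[
0\longrightarrow N\longrightarrow M\xrightarrow{\ u'\ }K\longrightarrow0.
\]

\emph{Proof of $(1_{n+1})$.} Let $K$, $Y\in\A_{n+1}$ and let $u$ be any cover of $X$. Then $M\in\A_n$ by \eqref{eq:recursion}, so $N\in\A_n$ by $(2_n)$. Both $fu$ and $u'$ are pure by \eqref{eq:A1}, so $u$ is pure by Lemma~\ref{lem:pure}(b). Hence $X\in\A_{n+1}$.

\emph{Proof of $(2_{n+1})$.} Let $X\in\A_{n+1}$ and $Y\in\A_{n+2}$, and fix $u$. By \eqref{eq:recursion}, $N\in\A_n$, $M\in\A_{n+1}$ and $u$ is pure. By Lemma~\ref{lem:pure}(c), $u'$ is pure. Let $v\colon Q\to K$ be any cover, and form the pullback $W=Q\times_KM$. Its projections give short exact sequences
\[
0\to N\to W\to Q\to0\qquad\text{and}\qquad0\to\Ker(v)\to W\to M\to0.
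\]
Since $Q$ is projective, it lies in $\A_n$. The first sequence and $(1_n)$ give $W\in\A_n$. The second sequence and $(2_n)$ then give $\Ker(v)\in\A_n$.

It remains to see that $v$ is pure. The projection $W\to M$ is pure by \eqref{eq:A1}, so its composite $W\to K$ with $u'$ is pure by Lemma~\ref{lem:pure}(d). This composite is also $W\to Q$ followed by $v$. Hence $v$ is pure by Lemma~\ref{lem:pure}(a), and $K\in\A_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:exactzero}
Suppose that $F$ satisfies \cZm{m} with $m\geq1$. If $B$ is a resolution of $0$ with all $B_j$ in $\A_{m-1}$, then $F_0(B)$ is exact in degrees $\leq m$.
\end{lemma}
\begin{proof}
We have $\Omega_0B=0\in\A_m$. If $j<m$ and $\Omega_jB\in\A_{m-j}$, then $(2_{m-j-1})$ gives $\Omega_{j+1}B\in\A_{m-j-1}$. So for all $j<m$ the object $\Omega_jB$ lies in $\A_1$, and $\bar d_j$ is pure by \eqref{eq:A1}. Now apply Lemma~\ref{lem:formula}.
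\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $F$ satisfies \cZm{m}. If $p\colon A\to E$ is a fibration over an identity between projective resolutions, then $\Ker(F(p))$ is exact in degrees $\leq m$.
\end{proposition}
\begin{proof}
For $m=0$ this is Lemma~\ref{lem:zero}(2). Let $m\geq1$. All $A_j$ and $E_j$ lie in $\A_m$. Hence each $p_j$ is pure, so that $\Ker(F(p))=F_0(\Ker(p))$. By $(2_{m-1})$, all terms of $\Ker(p)$ lie in $\A_{m-1}$. As $\Ker(p)$ is a resolution of $0$, Lemma~\ref{lem:exactzero} applies.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $F$ be proper on projectives and let $m\geq0$. Then $\Left_0(F),\dots,\Left_m(F)$ are well defined if and only if $F$ satisfies \cZm{m}. Consequently, the following conditions are equivalent:
\begin{tfae}
\item $F$ is derivable;
\item for every $n$, the isomorphism class of $\Hy_n(F(C(X)))$ depends only on $X$;
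\item $F$ satisfies \cZ.
\end{tfae}
\end{theorem}
\begin{proof}
Sufficiency of \cZm{m} follows from Propositions~\ref{prop:key} and~\ref{prop:reduction}.

For necessity, let $C$ be a projective resolution of $0$. The morphism $d_1$ is a split epimorphism, so $F(C)$ is exact in degree $0$. The shifted complex $(C_{n+1})_{n\geq0}$ is a projective resolution of $C_0$, and $d_1$ defines a lifting of $1_{C_0}$ from it to the resolution concentrated in degree $0$. This lifting induces isomorphisms on $\Hy_nF$ for $n\leq m$. Thus $\Coker(F(d_2))\to F(C_0)$ is invertible, and $\Hy_{n+1}(F(C))=0$ for $1\leq n\leq m$. By properness, $F(C)$ is exact in degrees $1,\dots,m+1$.

This proves that (i) and (iii) are equivalent. Clearly (i) implies (ii), and (ii) implies (iii) by comparison with the zero complex.
\end{proof}

\begin{corollary}\label{cor:nonproper}
Let $\E$ be a homological category with cokernels. If $F$ satisfies \cZm{m}, then $\Left_0(F),\dots,\Left_m(F)$ are well defined. If $\E$ is semi-abelian, then $F$ is moreover proper on projectives.
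\end{corollary}
\begin{proof}
The last claim is Lemma~\ref{lem:zero}(3). In general, the embedding $J\colon\E\to\E_{\mathrm{ex/reg}}$ is fully faithful and preserves finite limits and regular epimorphisms, so it preserves and reflects exactness. Its codomain is pointed and Barr exact, hence homological by (H3). The functor $JF$ satisfies \cZm{m} and is proper on projectives by Lemma~\ref{lem:zero}(3). Proposition~\ref{prop:key} for $JF$ shows that the complexes $\Ker(F(p))$ are exact in degrees $\leq m$. Now apply Proposition~\ref{prop:reduction} to $F$.
\end{proof}

\begin{corollary}\label{cor:P}
Let $\C$ satisfy \cP\ and let $\E$ be semi-abelian. Then $F$ is derivable and proper on projectives if and only if it is protoadditive on projectives.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:P} and~\ref{thm:main} with Corollary~\ref{cor:nonproper}.
\end{proof}

\begin{remark}
In \cite[Section 10]{CRV}, Theorem~\ref{thm:CRV} is deduced from a version for \emph{subtractive} functors which preserve proper morphisms, still under \cP. Since those functors are derivable, Theorems~\ref{thm:main} and~\ref{thm:P} show that they are protoadditive on projectives. They therefore belong to the class described in Theorem~\ref{thm:P}.
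\end{remark}

\begin{corollary}\label{cor:low}
If $F$ is protoadditive and sequentially right exact, then $\Left_0(F)$ and $\Left_1(F)$ are well defined.
\end{corollary}
\begin{proof}
In a projective resolution of $0$, both $\bar d_0\colon C_0\to0$ and $\bar d_1\colon C_1\to C_0$ are split epimorphisms. So Lemma~\ref{lem:formula} gives \cZm{1}.
\end{proof}

\subsection{The long exact sequence}
Derived functors can be computed on acyclic resolutions.

\begin{lemma}\label{lem:acyclicres}
Let $\E$ be homological, and let $F$ be derivable and proper on projectives. For each resolution $B$ of an object $X$ by acyclic objects there is an isomorphism $\Left_n(F)(X)\cong\Hy_n(F_0(B))$, natural with respect to morphisms of such resolutions.
\end{lemma}
\begin{proof}
Choose a fibration $p\colon A\to B$ over $1_X$ with $A$ projective. The terms of $\Ker(p)$ are acyclic by Proposition~\ref{prop:closure}, so $F_0(\Ker(p))$ is exact by Lemma~\ref{lem:exactzero}. By \eqref{eq:A1} and Lemma~\ref{lem:formula},
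\[
0\longrightarrow F_0(\Ker(p))\longrightarrow F(A)\longrightarrow F_0(B)\longrightarrow0
\]
is a short exact sequence of proper complexes. By (H1), $\Hy_n(F_0(p))$ is invertible.

Any morphism from a projective resolution $C$ to $B$ factors through $p$, by Lemma~\ref{lem:fib}(3). Since $F$ is derivable, two morphisms $C\to B$ over the same morphism therefore agree on $\Hy_nF_0$. This gives independence of $p$, and naturality.
\end{proof}

\begin{theorem}\label{thm:les}
Let $\E$ be homological. The following conditions are equivalent:
\begin{tfae}
\item $F$ is derivable and proper on projectives;
\item there are functors $\Phi_n\colon\C\to\E$ for $n\geq0$, whose restrictions to the projectives are isomorphic to $F$ for $n=0$ and zero for $n\geq1$, such that each short exact sequence $0\to K\to X\to Y\to0$ fits in an exact sequence
\[
\cdots\to\Phi_{n+1}(Y)\to\Phi_n(K)\to\Phi_n(X)\to\Phi_n(Y)\to\cdots\to\Phi_0(Y)\to0.
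\]
\end{tfae}
In this case $\Phi_n(X)\cong\Left_n(F)(X)$. One may take $\Phi_n=\Left_n(F)$, with natural long exact sequences, and these functors are protoadditive. If $F$ is sequentially right exact, then $\Left_0(F)\cong F$.
\end{theorem}
\begin{proof}
Assume (i). Projectives are acyclic, so the $\Left_n(F)$ take the required values on them. Choose a projective resolution $E$ of $Y$ and a fibration $p\colon A\to E$ over $X\to Y$ with $A$ projective. Then $\Ker(p)$ is a resolution of $K$ by acyclic objects, and
\[
0\longrightarrow F_0(\Ker(p))\longrightarrow F(A)\longrightarrow F(E)\longrightarrow0
\]
is a short exact sequence of proper complexes. Now (H1) and Lemma~\ref{lem:acyclicres} give the long exact sequence. A morphism of short exact sequences lifts first to $E\to E'$, and then by Lemma~\ref{lem:fib}(3) to a compatible $A\to A'$. This proves naturality. If $X\to Y$ splits, then all connecting morphisms vanish, so each $\Left_n(F)$ is protoadditive. The last claim follows from Lemma~\ref{lem:formula}.

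Assume (ii). Then $\Phi_0$ is sequentially right exact, so $F$ is proper on projectives. Let $C$ be a projective resolution of $X$. Lemma~\ref{lem:formula} and the long exact sequences give $\Hy_0(F(C))\cong\Phi_0(X)$ and
\[
\Hy_{n+1}(F(C))\cong\Phi_1(\Omega_nC)\cong\Phi_2(\Omega_{n-1}C)\cong\cdots\cong\Phi_{n+1}(X).
\]
So $F$ is derivable by Theorem~\ref{thm:main}.
\end{proof}

\section{Simplicial resolutions vs.\ chain resolutions}

\subsection{Comparison}
The Moore complex $\N(S)$ of a simplicial object $S$ has terms $\N_n(S)=\bigcap_{i<n}\Ker(\partial_i)$ and differentials induced by $\partial_n$. We put $\Hy_n(S)=\Hy_n(\N(S))$. An augmented simplicial object $S\to X$ is a \defn{simplicial resolution} when all $S_n$ are projective and $\N(S)$ is a resolution of $X$. The following d\'ecalage argument is taken from \cite[Section 11.3]{CRV}.

\begin{lemma}\label{lem:moore}
Let $\Phi$ be a functor between pointed finitely complete categories, and $\mathcal B$ a class of objects in its domain. Suppose that the kernel of any split epimorphism between objects of $\mathcal B$ lies in $\mathcal B$ and is preserved by $\Phi$. If all terms of a simplicial object $S$ lie in $\mathcal B$, then so do those of $\N(S)$, and $\Phi(\N(S))\cong\N(\Phi(S))$ naturally.
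\end{lemma}
\begin{proof}
The objects $(\Lambda S)_n=\Ker(\partial_0\colon S_{n+1}\to S_n)$ form a simplicial object, with faces $\partial_{i+1}$ and degeneracies $\sigma_{i+1}$. Since $\partial_0$ is split by $\sigma_0$, its terms lie in $\mathcal B$, and $\Phi(\Lambda S)\cong\Lambda(\Phi(S))$. Now iterate, using that $\N_n(S)=(\Lambda^nS)_0$ as a subobject of~$S_n$.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $\E$ be homological, and let $F$ be derivable and proper on projectives. For every simplicial resolution $S\to X$, the complex $\N(F(S))$ is proper and $\Hy_n(F(S))\cong\Left_n(F)(X)$, naturally in $S\to X$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:closure} and \eqref{eq:A1}, Lemma~\ref{lem:moore} applies to $F_0$ and the class of acyclic objects. So $\N(S)$ is a resolution of $X$ by acyclic objects, and $\N(F(S))\cong F_0(\N(S))$. Apply Lemmas~\ref{lem:formula} and~\ref{lem:acyclicres}.
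\end{proof}

\subsection{A converse for varieties}
Let $\C$ now be a semi-abelian variety, with forgetful functor $U\colon\C\to\Set$ and free functor $T$, and let $\E$ be semi-abelian. The comonad $TU$ gives a simplicial resolution $\G X\to X$ with $(\G X)_n=(TU)^{n+1}X$. The Barr--Beck derived functors~\cite{BarrBeck,EV} are
\[
\Psi_n(X)=\Hy_n(F(\G X)),
\]
usually written $\Hy_{n+1}(X,F)_\G$. On projectives, $\Psi_0\cong F$ and $\Psi_n=0$ for $n\geq1$. We use the following facts.
\begin{enumerate}
\item[(S1)] In a semi-abelian category, Moore complexes are proper, and a short exact sequence of simplicial objects induces a long exact homology sequence~\cite{EV}. In particular, each $\Hy_n$ is protoadditive on simplicial objects.
\item[(S2)] Simplicially homotopic morphisms induce the same morphism in homology (\cite{GV}, \cite[Section 11.2]{CRV}).
\item[(S3)] Simplicial objects in a semi-abelian variety are Kan complexes, and a homology isomorphism between them is a weak equivalence~\cite{VdL}. It is thus a homotopy equivalence of the underlying simplicial sets.
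\end{enumerate}

\begin{theorem}\label{thm:variety}
For a zero-preserving functor $F$ from a semi-abelian variety to a semi-abelian category, the following conditions are equivalent:
\begin{tfae}
\item $F$ satisfies \cZ;
\item every $\Psi_n$ is protoadditive;
\item for every surjection of sets $g\colon I\to J$, the kernel $K_g$ of $T(g)$ satisfies $\Psi_n(K_g)=0$ for $n\geq1$, and $0\to\Psi_0(K_g)\to\Psi_0(TI)\to\Psi_0(TJ)\to0$ is exact.
\end{tfae}
When they hold, $\Left_n(F)\cong\Psi_n$ for all $n\geq0$.
\end{theorem}

By \cite[Section 3.3]{CRV}, Condition \cP\ says that the objects $K_g$ are projective. Condition (iii) is the precise part of this which matters for a given functor.

\begin{proof}
Corollary~\ref{cor:nonproper} and Theorems~\ref{thm:les} and~\ref{thm:comparison} show that (i) implies (ii) and the last claim. Since $T(g)$ is a split epimorphism between projectives, (ii) implies (iii).

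Assume (iii). We prove the following claim: \emph{if $0\to K\to X\xrightarrow{f}Y\to0$ is short exact and all $\Psi_n$ with $n\geq1$ vanish on $X$ and $Y$, then they vanish on $K$, and $\Psi_0$ preserves the sequence.} For a projective resolution $C$ of $0$, induction then shows that $\Psi_0$ preserves all sequences $0\to\Omega_{n+1}C\to C_n\to\Omega_nC\to0$. Hence $F(C)\cong\Psi_0(C)$ is exact, which is (i).

Call a simplicial object \emph{aspherical} when its homology vanishes in positive degrees. Put $B=\Ker(\G f)$. Each component of $\G f$ is the image under $T$ of a surjection, so each $B_p$ is of the form $K_g$. By (iii), the sequence
\[
0\longrightarrow\Psi_0(B)\longrightarrow\Psi_0(\G X)\longrightarrow\Psi_0(\G Y)\longrightarrow0
\]
is exact. Since $\Psi_0(\G X)\cong F(\G X)$, the homology of the middle term is $\Psi_n(X)$, the isomorphism in degree $0$ being induced by the augmentation. The same holds for $Y$. By (S1), $\Psi_0(B)$ is aspherical and
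\begin{equation}\label{eq:H0}
0\longrightarrow\Hy_0(\Psi_0(B))\longrightarrow\Psi_0(X)\longrightarrow\Psi_0(Y)\longrightarrow0
\end{equation}
is exact.

Applied in $\C$ to $0\to B\to\G X\to\G Y\to0$, (S1) shows that the augmentation $B\to K$ is a homology isomorphism to a constant simplicial object. By (S3), $UB\to UK$ is a homotopy equivalence. The functor $F(TU)^{q+1}$ factors through $U$. So by (S2), the simplicial object $D_q=F((TU)^{q+1}B)$ is aspherical, with $\Hy_0(D_q)\cong F((TU)^{q+1}K)$.

As $q$ varies, the $D_q$ form a simplicial object $D$ in the category $\s\E$ of simplicial objects of $\E$. Let $M=\N(D)$, a complex in $\s\E$. Lemma~\ref{lem:moore}, applied to the functors $\Hy_n\colon\s\E\to\E$, shows that each $M_q$ is aspherical and that the complex $(\Hy_0(M_q))_q$ is $\N(F(\G K))$. In simplicial degree $p$, the complex $M$ is $\N(F(\G B_p))$, which by (iii) is a resolution of $\Psi_0(B_p)$. Thus $M$ is a resolution of $\Psi_0(B)$ in $\s\E$.

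By (S1) and induction on $q$, every $\Omega_qM$ is aspherical, and $\Hy_0$ preserves each sequence $0\to\Omega_{q+1}M\to M_q\to\Omega_qM\to0$. Therefore $\N(F(\G K))$ is a resolution of $\Hy_0(\Psi_0(B))$. It follows that $\Psi_n(K)=0$ for $n\geq1$, and that the morphism $\Hy_0(\Psi_0(B))\to\Psi_0(K)$ induced by the augmentation is invertible. With \eqref{eq:H0}, this proves the claim.
\end{proof}

\section{Example: Lie rings}

\subsection{A protoadditive reflector which is not derivable}
Let $\V$ be the semi-abelian variety of Lie rings satisfying $[[x,y],z]=0$ and $2[x,y]=0$. Let $\V_2$ be its subvariety defined by $2x=0$. The reflector $F\colon\V\to\V_2$ is given by $F(X)=X/2X$.

\begin{theorem}\label{thm:counter}
The functor $F$ is protoadditive and sequentially right exact, and it preserves coproducts and proper morphisms. Yet the free object $\ZZ$ on one generator has a projective resolution $C$ with $\Hy_n(F(C))\cong\FF_2$ for all $n\geq2$. Hence $\Left_n(F)$ is not well defined for any $n\geq2$, and \cP\ cannot be omitted from Theorem~\ref{thm:CRV}.
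\end{theorem}
\begin{proof}
On underlying abelian groups $F$ is $-\otimes\FF_2$, so it is protoadditive and sequentially right exact, and thus preserves proper morphisms. As a left adjoint, it preserves coproducts.

Let $C_n$ be free on generators $a_n$ and $b_n$, and put $c_n=[a_n,b_n]$. As an abelian group, $C_n=\ZZ a_n\oplus\ZZ b_n\oplus\FF_2c_n$. Define
\begin{align*}
\bar d_0(a_0)&=0,&d_1(a_1)&=a_0,&d_n(a_n)&=2b_{n-1}\quad(n\geq2),\\
\bar d_0(b_0)&=1,&d_1(b_1)&=c_0,&d_n(b_n)&=c_{n-1}\quad(n\geq2).
\end{align*}
All these morphisms send $c_n$ to $0$. The kernel of $\bar d_0$ is $\ZZ a_0\oplus\FF_2c_0$, which is the image of $d_1$. For $n\geq1$, the kernel of $d_n$ is $2\ZZ b_n\oplus\FF_2c_n$, which is the image of $d_{n+1}$. So $C$ is a projective resolution of $\ZZ$.

The $\FF_2$-vector space $F(C_n)$ has basis $a_n$, $b_n$, $c_n$. For $n\geq2$ its cycles are spanned by $a_n$ and $c_n$, and its boundaries by $c_n$. Thus $\Hy_n(F(C))\cong\FF_2$. The resolution of $\ZZ$ concentrated in degree $0$ gives zero instead.
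\end{proof}

\section{Example: associative algebras and crossed modules}

\subsection{Failure of Condition (P)}
Whether associative algebras over a field satisfy \cP\ is left open in \cite[Section 2.2]{CRV}. They do not. Let $\K$ be a non-zero commutative ring, and let $\mathcal N$ be the variety of (non-unital) $\K$-algebras in which all products of three elements vanish.

\begin{proposition}\label{prop:ass}
No variety of associative $\K$-algebras which contains $\mathcal N$ satisfies \cP.
\end{proposition}
\begin{proof}
Let $K$ be the kernel of the split epimorphism $T(x,y)\to T(y)$ which kills $x$. It contains $a=x$, $b=xy$ and $c=yx$, and $ba=ac$. Projecting to the free $\mathcal N$-algebra on $x$, $y$ and taking the coefficients of $x$, $xy$ and $yx$ gives a linear map $K\to\K^3$. It vanishes on $K^2$, so it is a homomorphism when $\K^3$ has the zero product.

Let $E$ be the free $\mathcal N$-algebra on $\alpha$, $\beta$, $\gamma$. If $K$ were projective, this homomorphism would lift along $E\to E/E^2=\K^3$. The lift would send $a$, $b$, $c$ to $\alpha$, $\beta$, $\gamma$ modulo $E^2$. Then $\beta\alpha=\alpha\gamma$ in $E$, which is false.
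\end{proof}

Condition \cP\ is not necessary even for \emph{all} protoadditive functors to be derivable.

\begin{proposition}
Let $\K$ be a field. Every protoadditive functor $F$ from $\mathcal N$ to a homological category preserves short exact sequences, and is therefore derivable.
\end{proposition}
\begin{proof}
Let $X\in\mathcal N$, and let $W$ be a subspace which contains $X^2$ and annihilates $X$ on both sides. Put $V=X/W$, and give $B=X\oplus V$ the product $(x,v)(x',v')=(xx'+xv',0)$. Then $B\in\mathcal N$. The homomorphisms $B\to V$ sending $(x,v)$ to $v$ and to $(x+W)+v$ are both split by $v\mapsto(0,v)$. Their kernels are $X$ and the algebra $X^0$ obtained from $X$ by making the product zero. So there are split short exact sequences
\[
0\to X\to B\to V\to0\qquad\text{and}\qquad0\to X^0\to B\to V\to0,
\]
natural in the pair $(X,W)$.

Given a short exact sequence $0\to K\to X\to Y\to0$, use the subspaces $K\cap X^2$, $X^2$ and $Y^2$. The three algebras $V$ then form a short exact sequence, and so do $K^0$, $X^0$, $Y^0$. These two sequences split, because their products are zero, so $F$ preserves them. The $(3\times3)$-Lemma~\cite{BB}, applied to the second family of split sequences, shows that the three objects $F(B)$ form a short exact sequence. Applied to the first family, it shows the same for $F(K)$, $F(X)$, $F(Y)$. Thus $F$ is proper on projectives and satisfies \cZ.
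\end{proof}

\subsection{Connected components}
For a semi-abelian variety $\V$, the functor $\pi_0\colon\XMod(\V)\to\V$ sends an internal crossed module~\cite{Janelidze} $\partial\colon M\to G$ to $\Coker(\partial)$. It is shown to be derivable in~\cite{CRV} for groups, and in~\cite{Culot} whenever $\V$ satisfies \cP. This restriction can be removed.

\begin{proposition}
For every semi-abelian variety $\V$, the functor $\pi_0$ is derivable, with $\Left_1(\pi_0)(\partial)\cong\Ker(\partial)$ and $\Left_n(\pi_0)=0$ for $n\geq2$.
\end{proposition}
\begin{proof}
Put $\Phi_0=\pi_0$, $\Phi_1(\partial)=\Ker(\partial)$ and $\Phi_n=0$ for $n\geq2$. Boundaries of crossed modules are proper, and short exact sequences of crossed modules are componentwise short exact. So (H1) gives the long exact sequences of Theorem~\ref{thm:les}(ii). Every crossed module $M\to G$ is a regular quotient of the normal inclusion $M\to M\rtimes G$, via $1_M$ and the codomain morphism $M\rtimes G\to G$ of the associated internal groupoid. A projective crossed module is therefore a retract of one with monic boundary, and $\Phi_1$ vanishes on it. Theorem~\ref{thm:les} applies.
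\end{proof}

\section{Further questions}
\begin{enumerate}
\item Condition \cZ\ is sufficient without any properness assumption when $\E$ has cokernels and either $\E$ is homological or $\C$ satisfies \cP. We do not know whether this remains true for an arbitrary $\C$ and an arbitrary normal category $\E$ with cokernels.
\item The problem from \cite{CRV} of characterising the varieties which satisfy \cP\ is not solved here. Our examples suggest a second one: characterise the varieties on which every protoadditive functor to a semi-abelian category is derivable.
\end{enumerate}

\end{document}
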